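\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Schatten classes and Lagrangian kernels]
{Schatten classes on compact manifolds: Necessary and sufficient conditions for Lagrangian kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine which classical Fourier integral operators on a closed manifold lie in the Schatten class $S_p$, $0<p\le 2$. The canonical relation may be arbitrarily degenerate. The criterion compares the microlocal Sobolev regularity of the kernel with the rank of the symplectic form on the relation. It rests on the fact, proved here for every smooth real phase $\va$, that the kernel $e^{i\lambda\va(x,y)}$ has numerical rank $\lambda^{r+o(1)}$, where $r$ is the maximal rank of the mixed Hessian of $\va$. Applications to conormal kernels and to compact Lie groups are included.
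\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed smooth manifold of dimension $n$ with a smooth positive density $dx$, and let $T$ be the operator with Schwartz kernel $K(x,y)$. The purpose of this paper is to obtain conditions on $K$ which are both necessary and sufficient for $T$ to lie in a given Schatten class $S_p$ with $p\le2$. We do this for all classical Lagrangian kernels. These include the kernels with a jump or a power singularity along any smooth submanifold of $M\times M$.

Recall that a compact operator is in $S_p$ if its singular values $s_1(T)\ge s_2(T)\ge\dots$ satisfy
\[
\|T\|_{p}:=\Big(\sum_k s_k(T)^p\Big)^{1/p}<\infty .
\]
Thus $S_1$ is the trace class, and $\|T\|_2=\|K\|_{L^2}$. We write $\|T\|_\infty$ for the operator norm. For $p\le1$ the quantity $\|T\|_p^p$ is subadditive. See \cite{GK,Si} for the general theory.

Sufficient conditions in terms of the smoothness of $K$ have a long history, surveyed by Birman and Solomyak \cite{BS}. On closed manifolds, Delgado and Ruzhansky \cite{DR14} proved that for $0<p<2$
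\begin{equation}\label{EQ:DR}
K\in H^\mu(M\times M),\quad \mu>n\Big(\frac1p-\frac12\Big)\qquad\Longrightarrow\qquad T\in S_p,
\end{equation}
and they extended their method to general measure spaces in \cite{DR21}. The index in \eqref{EQ:DR} cannot be lowered for the space $H^\mu$ as a whole, but it can be far from the truth for a given kernel. For instance, on $\mathbb T^n$ the kernels
\[
|\sin(x_1-y_1)|^{\mu-\frac12}\qquad\text{and}\qquad
\Big(\sum_{j=1}^n\sin^2(x_j-y_j)\Big)^{\frac\mu2-\frac n4},\qquad 0<\mu\notin\tfrac12\mathbb Z,
\]
both lie in $H^s$ exactly for $s<\mu$. The first is trace class when $\mu>\frac12$, the second only when $\mu>\frac n2$. An exact criterion must therefore involve the geometry of the singularities as well as their strength.

Let $\Lambda\subset T^*(M\times M)\setminus0$ be a smooth closed conic Lagrangian submanifold, and let $I_{cl}(M\times M,\Lambda)$ be the set of associated Lagrangian distributions with classical symbols of any real order (see \cite[Chapter 25]{H}). For such a kernel $K$ and a point $z=(x,\xi,y,\eta)\in\Lambda$ we put
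\begin{align*}
\mu(z)&:=\sup\{s:\ K\in H^s\text{ microlocally at }z\},\\
r(z)&:=\tfrac12\rank\big(d\xi\wedge dx\big)\big|_{T_z\Lambda}\in\{0,1,\dots,n\}.
\end{align*}
Equivalently, $n+r(z)$ is the rank at $z$ of either projection $\Lambda\to T^*M$. Our main result is that \eqref{EQ:DR} becomes an equivalence when $n$ is replaced by $r(z)$.

\begin{thm}\label{THM:main}
Let $K\in I_{cl}(M\times M,\Lambda)$ and $0<p\le2$. Then $T\in S_p(L^2(M))$ if and only if
\begin{equation}\label{EQ:crit}
\mu(z)>r(z)\Big(\frac1p-\frac12\Big)\qquad\text{for every }z\in\Lambda .
\end{equation}
\end{thm}

There is no assumption of ellipticity, constant rank or finite type, and $\Lambda$ may meet $\{\xi=0\}$ or $\{\eta=0\}$. In Theorem \ref{THM:sv} we also find the rate of decay of $s_k(T)$, up to constant factors if $\Lambda$ is real analytic.

Theorem \ref{THM:main} is deduced from a statement about oscillatory kernels. For a function $\va(x,y)$ we write $H_\va=(\partial_{x_i}\partial_{y_j}\va)$ for its mixed Hessian.

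\begin{thm}\label{THM:osc}
Let $\va$ be a smooth real function on an open set $W\subset\R^n\times\R^n$, let $0\neq a\in C_c^\infty(W)$, and let $r$ be the maximal rank of $H_\va$ on $\{a\ne0\}$. Let $T_\lambda$ be the operator on $L^2(\R^n)$ with kernel $e^{i\lambda\va}a$. For $0<p\le2$ and $\epsilon,N>0$ there are $c,C>0$ such that the following holds for all $\lambda\ge1$.
\begin{itemize}
\item[(i)] We have
\[
c\,\lambda^{r(\frac1p-\frac12)}\le\|T_\lambda\|_p\le C\lambda^{r(\frac1p-\frac12)+\epsilon}.
\]
If $\va$ is real analytic, this holds with $\epsilon=0$.
\item[(ii)] The kernel $e^{i\lambda\va}a$ is uniformly within $C\lambda^{-N}$ of a sum of at most $\lambda^{r+\epsilon}$ products $f(x)g(y)$. Its $L^2$-distance from any sum of fewer than $c\lambda^r$ products is at least $c$.
\end{itemize}
\end{thm}

Let us compare this with earlier work. Schatten classes of Fourier integral operators on $\R^n$ have been studied by means of modulation spaces in \cite{Bi,TCG}. On closed manifolds, Cardona, Delgado and Ruzhansky \cite{CDR} treated the non-degenerate situation in which $T^*T$ is pseudo-differential, so that $r\equiv n$. The rank of the symplectic form appears in H\"ormander's $L^2$ estimates \cite{H73}, \cite[Section 25.3]{H}, from which our lower bounds follow easily. For the large literature on the operator norm in degenerate situations see \cite{GS}. The number of products needed to approximate the Helmholtz kernel was estimated by Engquist and Zhao \cite{EZ}.

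The substance of both theorems is in the upper bounds when the rank is less than $n$ and is not constant. For $r=n$ they follow from estimates like \eqref{EQ:DR}, and for constant rank one can use symplectic normal forms. In general the null spaces of $H_\va$ form a foliation on the set of maximal rank, and this foliation can be singular where the rank drops. A related singular fibration arises in the $L^p$ theory of Fourier integral operators, where it was excluded by the factorisation condition of Seeger, Sogge and Stein \cite{SSS}; see also \cite{Ru}.

Our proof has three steps. We first show that for an analytic phase every leaf of the foliation is globally a product of a set of points $x$ and a set of points $y$. Next we write Lebesgue measure as an integral over the leaves, expand the Jacobian by Laplace's rule, and mollify separately in $x$ and in $y$. The result is a partition of unity with $O(\lambda^r)$ terms. Each term is a rapidly convergent sum of products, supported where $\lambda\va=f(x)+g(y)+O(1)$. The Jacobian is never inverted, so the singularities of the foliation cost nothing. Finally, smooth phases are reached by induction on scales and a compactness argument, in which the limiting phases are semialgebraic.

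Sets on which the phase is almost additive are familiar from fast algorithms for oscillatory kernels \cite{EY}, and the use of smooth parametrisations in an induction on scales goes back to Yomdin \cite{Yo}. We do not know whether $\epsilon$ can be removed from Theorem \ref{THM:osc}(i) for all smooth phases, and we make no claim for $p>2$.

In Section \ref{SEC:prelim} we collect the tools, and in Section \ref{SEC:pu} we construct the partition of unity. Theorem \ref{THM:osc} is proved in Section \ref{SEC:osc} and Theorem \ref{THM:main} in Section \ref{SEC:manifolds}. Section \ref{SEC:trace} deals with the trace class and with conormal kernels, and Section \ref{SEC:groups} with compact Lie groups.

\section{Separated expansions and parametrisations}\label{SEC:prelim}

By a \emph{rectangle} we mean a product $R=A\times B$ of two non-empty Borel subsets of Euclidean spaces. Its Lebesgue measure is $|R|$. For a real function $\va$ on $R$ we put
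\[
\osc(\va;R):=\sup_{x,x'\in A,\ y,y'\in B}|\va(x,y)-\va(x',y)-\va(x,y')+\va(x',y')| .
\]

\begin{defn}
Let $0<p\le1$. For a function $K$ on $R$, let $N_p(K;R)$ be the infimum of $\sum_i|c_i|^p$ over all expansions $K(x,y)=\sum_ic_if_i(x)g_i(y)$, valid at every point of $R$, with Borel functions $|f_i|,|g_i|\le1$. We omit $R$ when it is the whole domain of $K$.
\end{defn}

For $p=1$ this is the tensor norm of Varopoulos \cite{Va}.

\begin{lem}\label{LEM:N}
Let $0<p\le1$.
\begin{itemize}
\item[(a)] $N_p$ is subadditive and submultiplicative in $K$. If $A\subset\bigcup A_i$ and $B\subset\bigcup B_j$ are finite covers, then $N_p(K;A\times B)\le\sum_{i,j}N_p(K;A_i\times B_j)$.
\item[(b)] If $\alpha:A'\to A$ and $\beta:B'\to B$ are Borel maps, then
\[
N_p(K\circ(\alpha\times\beta);A'\times B')\le N_p(K;A\times B).
\]
Equality holds if $\alpha$ and $\beta$ have Borel right inverses.
\item[(c)] If $R$ is a bounded box of dimension $\ell$ and $mp>\ell$, then $N_p(K;R)\le C\|K\|_{C^m(R)}^p$.
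\item[(d)] If $K$ vanishes outside $R$, then $\|T\|_p^p\le|R|^{p/2}N_p(K;R)$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) are immediate; for the covers, first make them disjoint. For (c), extend $K$ to a periodic function on a larger box, whose Fourier coefficients are $O((1+|\nu|)^{-m}\|K\|_{C^m})$. For (d), use the subadditivity of $\|\cdot\|_p^p$.
\end{proof}

In what follows \emph{definable} means globally subanalytic. Semialgebraic sets and maps are definable, and so is the restriction to a compact cube of a function analytic near that cube. We use the standard properties of this o-minimal structure \cite{vdD,DM}: cell decomposition, the fibre dimension formula and definable choice. We also use that the connected components of the members of a definable family form a definable family, and that their number is bounded.

Let $I=(0,1)$. A \emph{chart of order $m$} is a definable $C^m$ map $h:I^\ell\to I^\ell$, with bounded derivatives up to order $m$, such that $h_i$ depends only on $x_1,\dots,x_i$ and is strictly increasing in $x_i$. Charts are injective, and a composition of charts is a chart. We need two forms of the Yomdin--Gromov lemma.

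\begin{thm}\label{THM:YG}
Let $m\ge1$.
\begin{itemize}
\item[(a)] {\rm(Binyamini and Novikov \cite{BN}.)} Let $E\subset I^\ell$ be definable and let $f:E\to\R^q$ be bounded and definable. Up to a set of dimension less than $\ell$, the set $E$ is covered by the images of finitely many charts $h_j:I^\ell\to E$ of order $m$ such that each $f\circ h_j$ is $C^m$ with bounded derivatives up to order $m$.
\item[(b)] {\rm(Yomdin, Gromov \cite{Gr}; see \cite{Bu}.)} A non-empty compact semialgebraic set $E\subset[-1,1]^q$ of dimension at most $n$ is the union of the images of at most $C$ semialgebraic maps $[0,1]^n\to E$ whose $C^m$ norms and complexities are at most $C$. Here $C$ depends only on $m,n,q$ and the complexity of $E$.
\end{itemize}
\end{thm}

Complexity refers to the number and the degrees of the polynomials defining a set, or the graph of a map.

\begin{lem}\label{LEM:disjoint}
The charts in Theorem \ref{THM:YG}(a) can be chosen with disjoint images.
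\end{lem}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Suppose first that $f=0$. By cell decomposition we may assume that
\[
E=\{(x',x_\ell):\ x'\in E',\ g_0(x')<x_\ell<g_1(x')\}.
\]
Take disjoint charts $h$ for the map $(g_0,g_1)$ on $E'$, and use the charts
\[
(x',x_\ell)\mapsto\big(h(x'),\,(1-x_\ell)g_0(h(x'))+x_\ell\, g_1(h(x'))\big).
\]
For general $f$, take the charts $h_j$ of Theorem \ref{THM:YG}(a). Apply the case $f=0$ to each set $h_j^{-1}\big(E\setminus\bigcup_{i<j}h_i(I^\ell)\big)$, and compose the resulting charts with $h_j$.
\end{proof}

\section{Partitions of unity associated to a phase function}\label{SEC:pu}

In the next two lemmas $X,Y\subset\R^n$ are bounded connected open definable sets, and $\va$ is a real analytic definable function on $X\times Y$. We write $H=H_\va$. Let $d$ be the maximal rank of $H$, and let $U$ be the open set where it is attained. The complement of $U$ in $X\times Y$ has measure zero.

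\begin{lem}\label{LEM:leaves}
The set $U$ is the disjoint union of a definable family of rectangles $X_b\times Y_b$, $b\in\mathcal B$, where $\dim\mathcal B=2d$ and $X_b,Y_b$ are connected analytic manifolds of dimension $n-d$. On each of these rectangles
\begin{equation}\label{EQ:leaf}
\nabla_x\va\ \text{ is independent of }y,\qquad \nabla_y\va\ \text{ is independent of }x,
\end{equation}
and $\va$ is the sum of a function of $x$ and a function of $y$.
\end{lem}

\begin{proof}
The maps $(y,\nabla_y\va)$ and $(x,\nabla_x\va)$ have constant rank $n+d$ on $U$. The components of their fibres are the leaves of two foliations $\mathcal F'$ and $\mathcal F''$ of $U$, tangent to $\ker H^t\times0$ and $0\times\ker H$. Write the leaves through $z=(x_0,y_0)$ as $X_z\times\{y_0\}$ and $\{x_0\}\times Y_z$.

We first prove \eqref{EQ:leaf} on $X_z\times Y_z$. The closed form $\sum H_{ij}\,dx_i\wedge dy_j$ has constant rank on $U$, so its kernel $\ker H^t\times\ker H$ is integrable. The two projections of a local integral manifold through $z$ have constant rank $n-d$. Near $z$ this manifold is therefore contained in a product of two manifolds of dimension $n-d$, and equal to it by dimension. The factors must be pieces of $X_z$ and $Y_z$. Hence $X_z\times Y_z$ is tangent to $\ker H^t\times\ker H$ near $z$, and so the functions
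\[
\nabla_x\va(x,y)-\nabla_x\va(x,y_0),\qquad\nabla_y\va(x,y)-\nabla_y\va(x_0,y)
\]
vanish on $X_z\times Y_z$ near $z$. By analyticity they vanish on the whole of this connected manifold. This is \eqref{EQ:leaf}, and the assertion about $\va$ follows by integration.

Next we show that $X_z\times Y_z\subset U$. Let $x_1\in X_z$ and $y_1\in Y_z$. Compose flows of compactly supported vector fields tangent to $\mathcal F'$ to obtain a diffeomorphism $\Theta'$ of $U$ which preserves every leaf of $\mathcal F'$ and sends $(x_1,y_0)$ to $z$. Likewise, let $\Theta''$ preserve every leaf of $\mathcal F''$ and send $z$ to $(x_0,y_1)$. For $y$ near $y_0$ put $z(y)=\Theta'(x_1,y)$, and let $\kappa(y)$ be the second component of $\Theta''(z(y))$. Both $(x_1,y)$ and $(x_1,\kappa(y))$ lie in $X_{z(y)}\times Y_{z(y)}$, so that
\[
\nabla_x\va(x_1,\kappa(y))=\nabla_x\va(x_1,y).
\]
Differentiation at $y_0$ gives $H(x_1,y_1)\,d\kappa(y_0)=H(x_1,y_0)$. The right-hand side has rank $d$, and hence $(x_1,y_1)\in U$.

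Now let $z'\in X_z\times Y_z$. By \eqref{EQ:leaf} and connectedness, $X_z\subset X_{z'}$ and $Y_z\subset Y_{z'}$. Then $z\in X_{z'}\times Y_{z'}$, and the reverse inclusions follow. Thus the rectangles are the classes of a definable equivalence relation on $U$. Definable choice gives a set $\mathcal B$ of representatives, and $\dim\mathcal B=2n-2(n-d)$.
\end{proof}

We refer to the rectangles $X_b\times Y_b$ as the \emph{leaves} of $\va$.

\begin{lem}\label{LEM:cells}
For every $m\ge1$ there are finitely many injective definable $C^m$ maps
\[
\Psi:I^{2d}\times I^{n-d}\times I^{n-d}\to X\times Y,\qquad \Psi(b,s,t)=(\mathbf x(b,s),\mathbf y(b,t)),
\]
with bounded derivatives up to order $m$, whose images are disjoint and cover $X\times Y$ up to a null set. For each $b$, the image of $\Psi(b,\cdot,\cdot)$ lies in one leaf.
\end{lem}

\begin{proof}
Decompose the sets $\{(b,x):x\in X_b\}$ and $\{(b,y):y\in Y_b\}$ into cells over a common cell decomposition of $\mathcal B$. A cell of $\mathcal B$ and a cell of each set above it determine a piece of $U$, and these pieces partition $U$. Discard those of dimension less than $2n$. Parametrising the remaining cells by cubes, we get maps $(\mathbf x,\mathbf y)$ with all the required properties except smoothness and the bounds.

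Apply Lemma \ref{LEM:disjoint} separately to $\mathbf x$ and to $\mathbf y$. This gives charts
\[
h(b,s)=(\beta(b),\sigma(b,s)),\qquad \tilde h(b,t)=(\tilde\beta(b),\tau(b,t)),
\]
for which $\mathbf x\circ h$ and $\mathbf y\circ\tilde h$ have bounded derivatives. For each pair $(h,\tilde h)$, apply the same lemma to the map $(\beta^{-1},\tilde\beta^{-1})$ on $\beta(I^{2d})\cap\tilde\beta(I^{2d})$. For each resulting chart $\gamma$ take the map
\[
(b,s,t)\mapsto\Big((\mathbf x\circ h)\big(\beta^{-1}\gamma(b),s\big),\ (\mathbf y\circ\tilde h)\big(\tilde\beta^{-1}\gamma(b),t\big)\Big).
\]
It has bounded derivatives, and both of its components belong to the leaf with the old parameter $\gamma(b)$. These maps are injective and have disjoint images. What they omit is a definable image of a set of dimension less than $2n$, and so is null.
\end{proof}

Put $Q=[0,1]^n$, $Q_1=(-1,2)^n$ and $Q_2=[-2,3]^n$. We call a real function $\va\in C^2(Q_2\times Q_2)$ \emph{piecewise analytic} if $Q_1$ has two finite partitions up to null sets, $\{X_i\}$ and $\{Y_j\}$, into connected open definable sets, such that $\va$ is analytic and definable on each $X_i\times Y_j$. The next proposition is the central step of the paper.

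\begin{prop}\label{PROP:pu}
Let $\va$ be piecewise analytic with $\rank H_\va\le r$, and let $0<p\le1$. There is a constant $C$ with the following property. For every sufficiently small $\delta$ with $1/\delta\in\mathbb N$ there are a family of at most $C\delta^{-2r}$ open rectangles $R\subset Q_2\times Q_2$ and functions $\chi_R$, vanishing outside $R$, such that
\begin{itemize}
\item[(i)] $\sum_R\chi_R=1$ on $Q\times Q$, and $N_p(\chi_R)\le C$;
\item[(ii)] $\sum_R|R|^{p/2}\le C\delta^{-r(2-p)}$;
\item[(iii)] $\osc(\va;R)\le C\delta^2$;
\item[(iv)] if $\va\in C^\infty(Q_2\times Q_2)$, then $N_p(e^{i\lambda\va};R)\le C$ for $|\lambda|\le\delta^{-2}$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $m>4n/p$. On each $X_i\times Y_j$ take the maps $\Psi$ of Lemma \ref{LEM:cells}, of order $m+1$. Each has its own $d\le r$. As $\Psi$ is injective on a cube, its Jacobian $J$ does not change sign. Let $\rho\ge0$ be smooth, supported in the unit ball of $\R^n$ and of integral one, and let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$.

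Divide $I^{2d}$ into $\delta^{-2d}$ cubes of side $\delta$. For each $\Psi$ and each such cube $q$, with centre $b_0$, define $R=A\times B$ by
\begin{align*}
A&=\{\mathbf x(b_0,s)+\delta u:\ s\in I^{n-d},\ u\in(-C_0,C_0)^n\},\\
B&=\{\mathbf y(b_0,t)+\delta v:\ t\in I^{n-d},\ v\in(-C_0,C_0)^n\},
\end{align*}
and put
\[
\chi_R(x,y)=\int_q\iint\rho_\delta(x-\mathbf x(b,s))\,\rho_\delta(y-\mathbf y(b,t))\,|J(b,s,t)|\,ds\,dt\,db .
\]
Since $\Psi$ is Lipschitz, $\chi_R$ vanishes outside $R$ if $C_0$ is large. By the change of variables formula, for $(x,y)\in Q\times Q$,
\[
\sum_R\chi_R(x,y)=\iint_{Q_1\times Q_1}\rho_\delta(x-x')\rho_\delta(y-y')\,dx'dy'=1 .
\]
Each of $A$ and $B$ is covered by $O(\delta^{d-n})$ balls of radius $\delta$. Thus $|R|\le C\delta^{2d}$, which gives (ii).

To prove (iii) and (iv), write $\bar x=\mathbf x(b_0,s)$ and $\bar y=\mathbf y(b_0,t)$, and use Taylor's formula:
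\begin{multline*}
\va(\bar x+\delta u,\bar y+\delta v)=\va(\bar x,\bar y)+\delta u\cdot\nabla_x\va(\bar x,\bar y)\\
+\delta v\cdot\nabla_y\va(\bar x,\bar y)+\delta^2E(s,u,t,v).
\end{multline*}
By Lemma \ref{LEM:leaves} the first three terms add up to a function of $(s,u)$ plus a function of $(t,v)$. The remainder $E$ is bounded, and (iii) follows. If $\va$ is smooth, the integral form of the remainder shows that $E$ is bounded in $C^m$, uniformly in $\delta$ and $q$. Then (iv) follows from Lemma \ref{LEM:N}(b),(c), the right inverses being given by definable choice.

It remains to bound $N_p(\chi_R)$. We expand
\[
J=\det\begin{pmatrix}\partial_b\mathbf x&\partial_s\mathbf x&0\\ \partial_b\mathbf y&0&\partial_t\mathbf y\end{pmatrix}
\]
along the first $n$ rows. This writes $|J|$ as a finite sum of terms $\pm J'(b,s)J''(b,t)$. Here $J'$ is an $n\times n$ minor of $(\partial_b\mathbf x,\partial_s\mathbf x)$ containing all the columns of $\partial_s\mathbf x$, and $J''$ is a similar minor for $\mathbf y$. Put $b=b_0+\delta\theta$, with $\theta$ in the unit cube $q_0$ centred at the origin. Then $\chi_R$ is a finite sum of terms
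\[
\pm\int_{q_0}F(\theta,x)G(\theta,y)\,d\theta,
\]
where
\[
F(\theta,x)=\delta^d\int\rho_\delta\big(x-\mathbf x(b_0+\delta\theta,s)\big)J'(b_0+\delta\theta,s)\,ds
\]
and $G$ is defined in the same way from $\mathbf y$ and $J''$. We claim that
\begin{equation}\label{EQ:F}
\|F(\cdot,x)\|_{C^m(q_0)}+\|G(\cdot,y)\|_{C^m(q_0)}\le C
\end{equation}
uniformly in $x,y,q$ and $\delta$.

For fixed $x$ only the set $S=\{s:|x-\mathbf x(b_0,s)|\le C\delta\}$ contributes to $F$. The $\theta$-derivatives of the factor $\rho_\delta$ up to order $m$ are $O(\delta^{-n})$. The $\theta$-derivatives of $J'$ of order exactly $m$ are $O(\delta^m)$. By Taylor's formula and the equivalence of norms on polynomials,
\[
\|J'(b_0+\delta\,\cdot\,,s)\|_{C^m(q_0)}\le C\int_{q_0}|J'(b_0+\delta\theta,s)|\,d\theta+C\delta^m .
\]
Consequently
\[
\|F(\cdot,x)\|_{C^m(q_0)}\le C\delta^{d-n}\Big(\sup_{b\in q}\int_S|J'(b,s)|\,ds+\delta^m\Big).
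\]
Now $|J'|\le C\sum_\pi|\det\partial_s(\pi\mathbf x)|$, where $\pi$ runs over the coordinate projections $\R^n\to\R^{n-d}$. The regular preimages of a point under $\pi\mathbf x(b,\cdot)$ are isolated points of a fibre in a definable family, so their number is bounded. For $b\in q$ the set $\mathbf x(b,S)$ has diameter $O(\delta)$. The area formula therefore gives
\[
\int_S|J'(b,s)|\,ds\le C\delta^{n-d}.
\]
As $m\ge n$, this proves \eqref{EQ:F} for $F$. The proof for $G$ is the same.

Finally, apply a fixed linear extension operator in $\theta$ and expand in a Fourier series. We get $F(\theta,x)=\sum_{\nu\in\mathbb Z^{2d}}F_\nu(x)e^{i\nu\cdot\theta}$ with $|F_\nu|\le C(1+|\nu|)^{-m}$, and
\[
\int_{q_0}F(\theta,x)G(\theta,y)\,d\theta=\sum_\nu F_\nu(x)\int_{q_0}e^{i\nu\cdot\theta}G(\theta,y)\,d\theta .
\]
Since $mp>2d$, this shows that $N_p(\chi_R)\le C$.
\end{proof}

\section{Schatten norms of oscillatory kernels}\label{SEC:osc}

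The Taylor polynomials of a smooth phase satisfy the rank condition only approximately. We therefore need an estimate which is uniform in the coefficients. Let $\sigma_1\ge\dots\ge\sigma_n$ denote the singular values of a matrix.

\begin{thm}\label{THM:poly}
Let $D\in\mathbb N$, $0<p\le1$ and $\epsilon>0$. Let $L_1\ge\dots\ge L_n\ge1$, and let $\va$ be a real polynomial of degree at most $D$ such that
\begin{equation}\label{EQ:L}
\sigma_j(H_\va)\le L_j\quad\text{on }Q\times Q,\qquad j=1,\dots,n.
\end{equation}
Then
\[
N_p(e^{i\va};Q\times Q)\le CL_1^\epsilon\,L_1L_2\cdots L_n,
\]
where $C$ depends only on $n,D,p$ and $\epsilon$.
\end{thm}

\begin{proof}
For $\lambda\ge1$ put $V(\lambda)=\prod_j\min(\lambda,L_j)$ and
\[
\Gamma(\lambda)=\sup\frac{N_p(e^{i\va};R)}{\lambda^\epsilon V(\lambda)} .
\]
The supremum is over all $(L_j)$ and $\va$ as in the statement, and all rectangles $R\subset Q\times Q$ with $\osc(\va;R)\le\lambda$. Since $\osc(\va;Q\times Q)\le nL_1$, it suffices to prove that $\Gamma$ is bounded.

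\emph{Step 1: normalisation.} Let $R$ be as above. Enlarge it to a relatively open rectangle $A\times B\subset Q\times Q$ with $\osc(\va;A\times B)\le2\lambda$, and fix a point $(x_0,y_0)$ in it. Equip the real polynomials in $x$ of degree at most $D$ with the norm $\sup_A|\cdot|$. By Auerbach's lemma this space has a basis $P=(P_1,\dots,P_\ell)$ of unit vectors whose dual functionals have norm one. Expand
\[
\va(\cdot,y)-\va(x_0,y)-\va(\cdot,y_0)+\va(x_0,y_0)
\]
in this basis. We obtain a polynomial identity
\begin{equation}\label{EQ:norm}
\va(x,y)=f(x)+g(y)+2\lambda\,P(x)\cdot\tilde P(y),
\end{equation}
in which the components of $\tilde P$ have degree at most $D$ and are bounded by one on $B$. Thus $R\subset A^*\times B^*$, where
\[
A^*=Q\cap P^{-1}([-1,1]^\ell),\qquad B^*=Q\cap\tilde P^{-1}([-1,1]^\ell).
\]
By \eqref{EQ:norm} and Lemma \ref{LEM:N}(b),(c), the function $\Gamma$ is bounded on bounded intervals.

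The graph of $P$ over $A^*$ is a compact semialgebraic set of bounded complexity. By Theorem \ref{THM:YG}(b) there is a bounded number of semialgebraic maps $\alpha_i:Q\to A^*$, whose images cover $A^*$, such that $\alpha_i$ and $u_i=P\circ\alpha_i$ have bounded complexity and bounded $C^3$ norm. Compose them with a fixed piecewise polynomial $C^3$ map $Q_2\to Q$ which sends $Q$ onto $Q$. We may then assume that they are defined on $Q_2$, and still $A^*=\bigcup_i\alpha_i(Q)$. Define $\beta_j$ and $v_j=\tilde P\circ\beta_j$ for $B^*$ in the same way. All these bounds depend only on $n$ and $D$.

\emph{Step 2: the limiting phases.} Suppose that $\Gamma$ is unbounded. Then there is a sequence $\lambda_k\to\infty$ with
\[
\Gamma(\lambda_k)>\Gamma_k:=\sup_{1\le\lambda\le\lambda_k/2}\Gamma(\lambda),
\]
since otherwise $\Gamma$ would be bounded by induction over dyadic intervals. Choose $(L_j^k)$, $\va_k$ and $R_k$ with $\osc(\va_k;R_k)\le\lambda_k$ and
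\begin{equation}\label{EQ:bad}
N_p(e^{i\va_k};R_k)>\Gamma_k\,\lambda_k^\epsilon\,V_k(\lambda_k).
\end{equation}
Let $\alpha_i^k,\beta_j^k,u_i^k,v_j^k$ be the maps of Step 1. Passing to a subsequence, we may assume that their number is constant, and that $u_i^k\to u_i$ and $v_j^k\to v_j$ in $C^2(Q_2)$. We may also assume that for some $r\in\{0,\dots,n\}$ and $c>0$,
\begin{equation}\label{EQ:gap}
L_j^k\ge c\lambda_k\quad(j\le r),\qquad L_j^k/\lambda_k\to0\quad(j>r).
\end{equation}

Each component $w_k$ of $u_i^k$ satisfies an equation $\Pi_k(s,w_k(s))=0$, where $\Pi_k$ is a polynomial of bounded degree whose coefficient vector has norm one. So the limit $w$ satisfies $\Pi(s,w(s))=0$ for some polynomial $\Pi\ne0$, which we may take square-free. Remove from $Q_1$ the zeros of the leading coefficient and of the discriminant of $\Pi$ in its last variable. On each remaining component the continuous function $w$ is one of the simple real roots, and so it is analytic and semialgebraic. The same holds for $v_j$. Hence the functions
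\[
\psi_{ij}(s,t)=u_i(s)\cdot v_j(t)
\]
are piecewise analytic.

They are the $C^2$ limits of $\psi_{ij}^k(s,t)=u_i^k(s)\cdot v_j^k(t)$. By \eqref{EQ:norm} the mixed Hessian of $\psi_{ij}^k$ equals
\[
(2\lambda_k)^{-1}(d\alpha_i^k)^t\,H_{\va_k}(\alpha_i^k,\beta_j^k)\,d\beta_j^k .
\]
It follows from \eqref{EQ:L} and \eqref{EQ:gap} that $\rank H_{\psi_{ij}}\le r$.

\emph{Step 3: passing to a smaller scale.} Apply Proposition \ref{PROP:pu} to the finitely many phases $\psi_{ij}$. The constants below depend on these phases and on $c$, but not on $\delta$ or $k$. Fix a small $\delta$, and let $R$ be one of the rectangles for $\psi_{ij}$. For large $k$ we have $\osc(\psi_{ij}^k;R)\le C_1\delta^2$. By \eqref{EQ:norm},
\[
\osc\big(\va_k;(\alpha_i^k\times\beta_j^k)(R)\big)\le\tau\lambda_k,\qquad\tau:=2C_1\delta^2 .
\]
We take $\delta$ so small that $\tau\le\frac12$, and $k$ so large that $\tau\lambda_k\ge1$. Put $K_{ij}^k=e^{i\va_k}\circ(\alpha_i^k\times\beta_j^k)$. By Lemma \ref{LEM:N}(b), the definition of $\Gamma_k$ and \eqref{EQ:gap},
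\[
N_p(K_{ij}^k;R)\le\Gamma_k(\tau\lambda_k)^\epsilon V_k(\tau\lambda_k)\le C\tau^{r+\epsilon}\,\Gamma_k\lambda_k^\epsilon V_k(\lambda_k).
\]
Semialgebraic maps have semialgebraic right inverses on their images. So Lemma \ref{LEM:N}(a),(b) and Proposition \ref{PROP:pu}(i) give
\begin{align*}
N_p(e^{i\va_k};R_k)&\le\sum_{i,j}N_p(K_{ij}^k;Q\times Q)
\le\sum_{i,j}\sum_RN_p(\chi_R)\,N_p(K_{ij}^k;R)\\
&\le C\delta^{-2r}\tau^{r+\epsilon}\,\Gamma_k\lambda_k^\epsilon V_k(\lambda_k)
\le C_2\delta^{2\epsilon}\,\Gamma_k\lambda_k^\epsilon V_k(\lambda_k).
\end{align*}
If $C_2\delta^{2\epsilon}\le1$, this contradicts \eqref{EQ:bad} for large $k$.
\end{proof}

\begin{prop}\label{PROP:smooth}
Under the assumptions of Theorem \ref{THM:osc}, for $0<p\le1$ and $\epsilon>0$ we have $N_p(e^{i\lambda\va}a)\le C\lambda^{r+\epsilon}$ for all $\lambda\ge1$.
\end{prop}

\begin{proof}
Multiplying $\va$ by a cut-off equal to one near $\supp a$, we may assume that $\va\in C_c^\infty(\R^{2n})$. Let $\Delta$ be the sum of the squares of the minors of $H_\va$ of order $r+1$, with $\Delta=0$ if $r=n$. Then $a\Delta=0$.

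Fix $m>2n/p$. Put $h=\lambda^{-\epsilon}$, and choose an integer $D$ so large that
\[
\lambda^mh^{D/2}\le1,\qquad\lambda h^{D/(4r+4)}\le1 .
\]
Cover $\supp a$ by a grid of $O(h^{-2n})$ cubes of side $h$, and identify one of them with $Q\times Q$ by a translation and a dilation. In the new variables $a$, $\Delta$ and $\va$ differ from their Taylor polynomials $a_0$, $\Delta_0$ and $\va_0$ of degree $D$ by $O(h^D)$ in $C^m$. A product of non-zero polynomials is non-zero, so by compactness
\[
\sup|a_0|\cdot\sup|\Delta_0|\le C\sup|a_0\Delta_0|\le Ch^D .
\]
One of the two factors is therefore $O(h^{D/2})$.

If it is the first, then $\|e^{i\lambda\va}a\|_{C^m}\le C\lambda^mh^{D/2}\le C$, and the cube contributes $O(1)$ to $N_p$. If it is the second, we use $\sigma_j(H_\va)^{2r+2}\le\Delta$ for $j>r$. It shows that $\lambda\va_0$ satisfies \eqref{EQ:L} with $L_j=C\lambda$ for $j\le r$ and $L_j=C$ for $j>r$. The function $e^{i\lambda(\va-\va_0)}a$ is bounded in $C^m$. By Theorem \ref{THM:poly} and Lemma \ref{LEM:N}, the cube contributes $O(\lambda^{r+\epsilon})$.

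Summing over the cubes we get $O(\lambda^{r+(2n+1)\epsilon})$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:osc}]
\emph{Upper bounds.} Let $0<q<\min(p,1)$. By Proposition \ref{PROP:smooth} and Lemma \ref{LEM:N}(d), $\|T_\lambda\|_q^q\le C\lambda^{r+q}$. The norm $\|T_\lambda\|_2$ does not depend on $\lambda$, so H\"older's inequality gives
\[
\|T_\lambda\|_p\le C\|T_\lambda\|_q^{\frac{1/p-1/2}{1/q-1/2}}\le C\lambda^{\frac{r+q}{1-q/2}(\frac1p-\frac12)} .
\]
For small $q$ this is the upper bound in (i).

For (ii), take an expansion of the kernel with $\sum|c_i|^q\le C\lambda^{r+\epsilon/2}$ and $|c_i|$ non-increasing. For $i>\lambda^{r+\epsilon}$ we have $|c_i|^q\le C\lambda^{-\epsilon/2}$. Hence
\[
\sum_{i>\lambda^{r+\epsilon}}|c_i|\le C\lambda^{-\frac\epsilon2(\frac1q-1)}\lambda^{r+\frac\epsilon2},
\]
which is $O(\lambda^{-N})$ if $q$ is small.

\emph{Analytic phases.} Use a partition of unity and affine changes of $x$ and of $y$ to reduce to the case where $\supp a\subset Q\times Q$ and $\va$ is analytic near $Q_2\times Q_2$. The minors of order $r+1$ vanish on the non-empty open set $\{a\neq0\}$, and hence on $Q_2\times Q_2$. Let $p\le1$, and apply Proposition \ref{PROP:pu} with $\delta\le\lambda^{-1/2}$ comparable to $\lambda^{-1/2}$. By Lemma \ref{LEM:N},
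\[
\|T_\lambda\|_p^p\le\sum_R|R|^{p/2}N_p(\chi_R)\,N_p(a)\,N_p(e^{i\lambda\va};R)\le C\lambda^{r(1-p/2)} .
\]
The case $1<p\le2$ follows from H\"older's inequality.

\emph{Lower bounds.} Choose a point where $a\ne0$ and some minor of $H_\va$ of order $r$ is non-zero. Let $T_\lambda'=\chi_1T_\lambda\chi_2$, where $\chi_1(x)\chi_2(y)$ is a cut-off to a small neighbourhood of this point. H\"ormander's estimate \cite{H73}, applied with the remaining variables frozen, gives
\begin{equation}\label{EQ:Horm}
\|T_\lambda'\|_\infty\le C\lambda^{-r/2},
\end{equation}
while $\|T'_\lambda\|_2=c_0>0$. The lower bound in (i) now follows from
\begin{equation}\label{EQ:Holder}
\|T'_\lambda\|_2^2\le\|T'_\lambda\|_\infty^{2-p}\,\|T'_\lambda\|_p^p .
\end{equation}
The one in (ii) follows from $\sum_{i>k}s_i(T_\lambda')^2\ge c_0^2-Ck\lambda^{-r}$.
\end{proof}

\section{Schatten classes on compact manifolds}\label{SEC:manifolds}

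Let $K\in I_{cl}(M\times M,\Lambda)$ have order $m$ in H\"ormander's convention, and put $\mu_0=-m-\frac n2$. We work in product coordinates $w=(x,y)$, with dual variables $\zeta=(\xi,\eta)$. For $\chi\in C_c^\infty(\R^{2n})$ supported in the chart and $g\in C_c^\infty(\R^{2n}\setminus0)$ we put
\[
K_\lambda=g(D/\lambda)(\chi K).
\]
In this section $T_\lambda$ is the operator on $L^2(\R^n)$ with kernel $K_\lambda$.

Fix $z_0=(w_0,\zeta_0)\in\Lambda$. Every Lagrangian plane is transversal to a coordinate Lagrangian plane \cite[\S41]{Ar}. So the $2n$ variables can be split into two groups, $w=(w',w'')$, in such a way that $v=(w',\zeta'')$ is a coordinate system on $\Lambda$ near $z_0$. Let $z(v)$ be the point with coordinates $v$, and let
\[
\mathcal F_\lambda u(w',\zeta'')=\Big(\frac\lambda{2\pi}\Big)^{l/2}\int e^{-i\lambda w''\cdot\zeta''}u(w)\,dw'',\qquad l=\dim w''.
\]
This is the tensor product of a unitary operator in $x$ and a unitary operator in $y$. Hence it does not change the singular values of a kernel. The variables $v$ again consist of $n$ left and $n$ right variables, and mixed Hessians refer to this splitting.

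The next lemma is a form of the usual local description of Lagrangian distributions.

\begin{lem}\label{LEM:model}
There is a smooth real function $\va(v)$, with $\rank H_\va(v)=r(z(v))$, such that for $\chi$ and $g$ supported sufficiently near $w_0$ and $\zeta_0$,
\begin{equation}\label{EQ:model}
\mathcal F_\lambda K_\lambda=\lambda^{-\mu_0}e^{i\lambda\va}a_\lambda+O_{\mathcal S}(\lambda^{-\infty}),\qquad a_\lambda\sim\sum_{j\ge0}\lambda^{-j}a_j\ \text{ in }C_c^\infty .
\end{equation}
The function $\va$ is analytic if $\Lambda$ and the coordinates are. Moreover:
\begin{itemize}
\item[(i)] if $a_j(v)\ne0$, then $\mu(z(v))\le\mu_0+j$;
\item[(ii)] if $\mu(z_0)<\infty$, $\chi(w_0)g(\zeta_0)\neq0$ and the supports are small enough, then $\mu(z_0)=\mu_0+j$, where $j$ is the first index with $a_j\not\equiv0$.
\end{itemize}
\end{lem}

\begin{proof}
Modulo a smooth function, $K$ is locally a finite sum of integrals $\int_{\R^N}e^{i\psi(w,\theta)}c(w,\theta)\,d\theta$. Here $\psi$ is a non-degenerate phase function parametrising a part of $\Lambda$, and $c$ is classical of order $m+\frac{n-N}2$. The contribution of one of them to $\mathcal F_\lambda K_\lambda(w',\zeta'')$ is
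\[
C\lambda^{N+2n-l/2}\iiint e^{i\lambda(w'\cdot\zeta'-\tilde w\cdot\zeta+\psi(\tilde w,\theta))}g(\zeta)\chi(\tilde w)\,c(\tilde w,\lambda\theta)\,d\theta\,d\tilde w\,d\zeta' .
\]
Integration by parts disposes of small and large $|\theta|$ and of large $|w'|$. At a critical point we have $(\tilde w,\zeta)=z(v)$, and the critical point is non-degenerate because $v$ is a coordinate system on $\Lambda$. The critical value is $\va(v)=-w''\cdot\zeta''$, evaluated at $z(v)$. Stationary phase now gives \eqref{EQ:model}. It also shows that $a_j(v)$ depends only on the germs of $\chi$ and $g$ at $z(v)$.

The graph of $d\va$ is the image of $\Lambda$ under $(w'',\zeta'')\mapsto(\zeta'',-w'')$. This map acts symplectically on each of the two factors $T^*\R^n$. On the graph of $d\va$ the left symplectic form has rank $2\rank H_\va$, and each projection has rank $n+\rank H_\va$. This identifies $r(z(v))$.

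For the last two assertions we use the integral
\[
\int_1^\infty\lambda^{2s}\|K_\lambda\|_{L^2}^2\,\frac{d\lambda}\lambda .
\]
If $K\in H^s$ at a point $z$, it converges for all $\chi,g$ supported close enough to $z$. Conversely, if it converges for one pair $\chi,g$ not vanishing at $z$, then $K\in H^s$ at $z$. By \eqref{EQ:model}, $\|K_\lambda\|_{L^2}\asymp\lambda^{-\mu_0-j}$ for large $\lambda$, where $j$ is the first index with $a_j\not\equiv0$. If there is no such index, the decay is rapid.

In (i), shrink the supports of $\chi$ and $g$ without changing their germs at $z(v)$. The integral with $s=\mu_0+j$ remains divergent, so $\mu(z(v))\le\mu_0+j$. In (ii), the first index exists and satisfies $\mu_0+j\le\mu(z_0)$. For any $s<\mu(z_0)$, small supports give $\mu_0+j>s$. Since $j$ is an integer, equality follows.
\end{proof}

We note that the Schatten norms of a kernel in $\mathcal S(\R^{2n})$ are bounded by its Schwartz seminorms, as one sees by expanding in Hermite functions. Also, by Lemma \ref{LEM:N}(c),(d), the remainder after $j$ terms of \eqref{EQ:model} has $S_p$ norm $O(\lambda^{C-j})$, where $C$ does not depend on $j$. So in estimating $T_\lambda$ in a given Schatten class we need only consider finitely many terms.

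\begin{proof}[Proof of Theorem \ref{THM:main}]
\emph{Sufficiency.} Localise to product charts and make a dyadic decomposition in frequency. Then $T$ is a finite sum of operators with smooth kernels and of series
\begin{equation}\label{EQ:series}
\sum_{\lambda=1,2,4,\dots}T_\lambda .
\end{equation}
We can arrange that for each series either Lemma \ref{LEM:model} applies or $\supp\chi\times\supp g$ misses $\Lambda$. In the second case $K_\lambda=O_{\mathcal S}(\lambda^{-\infty})$.

In the first case consider a term with $a_j\not\equiv0$, and let $r_j$ be the maximal rank of $H_\va$ on $\{a_j\ne0\}$. Apply Lemma \ref{LEM:model}(i) and \eqref{EQ:crit} at a point where this rank is attained. They give
\[
\mu_0+j>r_j\Big(\frac1p-\frac12\Big).
\]
By Theorem \ref{THM:osc}, the kernel $\lambda^{-\mu_0-j}e^{i\lambda\va}a_j$ has $S_p$ norm $O(\lambda^{-c})$ for some $c>0$. Hence $\|T_\lambda\|_p=O(\lambda^{-c})$ for some $c>0$, and \eqref{EQ:series} converges in $S_p$.

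\emph{Necessity.} Let $T\in S_p$, and let $z_0\in\Lambda$ with $\mu(z_0)<\infty$. Choose $\chi=\chi_1(x)\chi_2(y)$ and $g=g_1(\xi)g_2(\eta)$ as in Lemma \ref{LEM:model}(ii), with small supports. Then $T_\lambda=A_\lambda TB_\lambda$, where, up to the smooth factor given by the density,
\[
A_\lambda=g_1(D/\lambda)\chi_1,\qquad B_\lambda=\chi_2\,g_2(-D/\lambda).
\]
These operators are uniformly bounded. Since $\zeta_0\ne0$, one of $g_1,g_2$ vanishes near the origin, so one of $A_\lambda,B_\lambda^*$ tends strongly to zero. Approximating $T$ in $S_p$ by operators of finite rank, we conclude that $\|T_\lambda\|_p\to0$.

On the other hand, a minor of $H_\va$ of order $r(z_0)$ is non-zero near $z_0$. By \eqref{EQ:model} and \eqref{EQ:Horm}, for large $\lambda$,
\begin{equation}\label{EQ:block}
\|T_\lambda\|_2\ge c\lambda^{-\mu(z_0)},\qquad\|T_\lambda\|_\infty\le C\lambda^{-\mu(z_0)-r(z_0)/2}.
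\end{equation}
As in \eqref{EQ:Holder}, these imply $\|T_\lambda\|_p\ge c\lambda^{-\mu(z_0)+r(z_0)(\frac1p-\frac12)}$. The exponent must be negative, and this is \eqref{EQ:crit}.
\end{proof}

The same estimates control the individual singular values.

\begin{thm}\label{THM:sv}
Let $K\in I_{cl}(M\times M,\Lambda)\cap L^2(M\times M)$, and put
\[
\gamma=\frac12+\inf\Big\{\frac{\mu(z)}{r(z)}:\ z\in\Lambda,\ r(z)\ge1\Big\}.
\]
If $\gamma=\infty$, then $s_k(T)$ decays faster than any power of $k$. If $\gamma<\infty$, then $s_k(T)=k^{-\gamma+o(1)}$. If in addition $M$ and $\Lambda$ are real analytic, then
\[
ck^{-\gamma}\le s_k(T)\le Ck^{-\gamma}\qquad(k\ge1).
\]
\end{thm}

\begin{proof}
By Theorem \ref{THM:main} with $p=2$ we have $\mu(z)>0$ on $\Lambda$. By the same theorem $T\in S_p$ for $p>1/\gamma$. This gives the upper bounds in the smooth case.

Let $\gamma<\infty$. The finite values of $\mu(z)$ lie in $\mu_0+\mathbb N_0$, so the infimum is attained at some $z_0$. Let $a_j$ be the leading coefficient in Lemma \ref{LEM:model}(ii), with supports so small that $r(z)\ge r(z_0)$ on them. Move $z_0$ to a point of $\{a_j\ne0\}$ where the rank is maximal. This does not increase $\mu(z_0)$ or decrease $r(z_0)$. We may thus assume that $r(z)$ equals a constant $r$ near $z_0$.

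Put $\mu=\mu(z_0)$, and take $T_\lambda$ as in the proof of necessity. Theorem \ref{THM:osc} gives $\|T_\lambda\|_1\le C\lambda^{-\mu+r/2+\epsilon}$, with $\epsilon=0$ in the analytic case. Given $k$, choose $\lambda^r=C_0k$ with $C_0$ large. Then \eqref{EQ:block} implies
\[
c\lambda^{-2\mu}\le\sum_{i\ge k}s_i(T_\lambda)^2\le s_k(T_\lambda)\,\|T_\lambda\|_1 .
\]
Hence $s_k(T)\ge c\,s_k(T_\lambda)\ge c\lambda^{-\mu-r/2-\epsilon}$, which proves the lower bounds.

For the upper bound in the analytic case, consider one of the series \eqref{EQ:series}, with $\va$ analytic on a connected set. Let $r$ now be the maximal rank of $H_\va$, let $a_j$ be the leading coefficient, and put $\mu=\mu_0+j$. If there is no leading coefficient, or if $r=0$, the series converges in every $S_q$. Otherwise the rank $r$ is attained on a dense set, and so on $\{a_j\ne0\}$. Thus $\frac12+\frac\mu r\ge\gamma$ by Lemma \ref{LEM:model}(i).

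Theorem \ref{THM:osc} gives $\|T_\lambda\|_q\le C\lambda^{-\mu+r(\frac1q-\frac12)}$ for each $q\le2$. Choose $q$ for which this exponent is positive. Then
\[
s_{2k}\Big(\sum_\lambda T_\lambda\Big)\le k^{-\frac1q}\Big\|\sum_{\lambda^r\le k}T_\lambda\Big\|_q+k^{-\frac12}\Big\|\sum_{\lambda^r>k}T_\lambda\Big\|_2\le Ck^{-\frac12-\frac\mu r}.
\]
There are finitely many series, so the proof is complete.
\end{proof}

\section{Trace class operators and conormal kernels}\label{SEC:trace}

The trace class criterion of \cite{DR14} asks for more than $n/2$ derivatives of the kernel. For Lagrangian kernels the exact number is given by the case $p=1$ of Theorem \ref{THM:main}.

\begin{cor}\label{COR:trace}
Let $K\in I_{cl}(M\times M,\Lambda)$. Then $T$ is trace class if and only if $\mu(z)>r(z)/2$ for all $z\in\Lambda$.
\end{cor}

When this holds, Brislawn's theorem \cite{Br} gives $\Tr T=\int_M\widetilde K(x,x)\,dx$. Here $\widetilde K$ is the limit of the martingale averages of $K$, which equals $K$ at its points of continuity.

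For conormal kernels the criterion is explicit. Let $Z=\{F=0\}\ne\emptyset$, where $F:M\times M\to\R^k$ is smooth and has $0$ as a regular value. For $(x,y)\in Z$ and $\theta\in\R^k\setminus0$ put
\begin{equation}\label{EQ:border}
r(x,y,\theta)=\rank\begin{pmatrix}0&\partial_yF\\ (\partial_xF)^t&H_{\theta\cdot F}\end{pmatrix}-k,
\end{equation}
and let $r_Z$ be the maximum of these numbers. The determinant of this matrix is the rotational curvature of Phong and Stein; see \cite{GS}.

\begin{cor}\label{COR:conormal}
Let $\alpha>-k/2$, and let $a\in C^\infty(M\times M)$ have no zeros on $Z$. Let $K=a|F|^\alpha$ with $\alpha\notin2\mathbb N_0$, or let $k=1$ and $K=aF_+^\alpha$. Then
\[
T\in S_p\quad\Longleftrightarrow\quad p>\frac{2r_Z}{r_Z+k+2\alpha}.
\]
In particular, the indicator function of a domain in $M\times M$ with smooth boundary $Z$ defines an operator in $S_p$ if and only if $p>\frac{2r_Z}{r_Z+1}$.
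\end{cor}

\begin{proof}
Use $F$ as part of a coordinate system. The Fourier transform of $|F|^\alpha$, or of $F_+^\alpha$, in these variables is homogeneous of degree $-k-\alpha$ and non-zero away from the origin. Thus $K$ is a classical Lagrangian distribution for the conormal bundle $\Lambda=\{(x,\theta\cdot\partial_xF,y,\theta\cdot\partial_yF):F=0\}$, and $\mu(z)=\alpha+\frac k2$ on $\Lambda$.

The kernel of the differential of the left projection consists of the vectors with $\dot x=0$ for which $(\dot\theta,\dot y)$ is annihilated by the matrix in \eqref{EQ:border}. Its dimension is $n-r(z)$, so $r(z)=r(x,y,\theta)$. For $p\le2$ the result now follows from Theorem \ref{THM:main}. For $p>2$ both conditions hold, because $K\in L^2$.
\end{proof}

\begin{rem}
The critical exponent of a smooth domain is therefore one of the numbers $0,1,\frac43,\frac32,\dots,\frac{2n}{n+1}$, however degenerate its boundary may be.
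\end{rem}

\begin{rem}
Ranks which are less than $n$ and not constant occur naturally. In local coordinates $x=(x',x'')\in\R^d\times\R^k$, let
\[
F(x,y)=x''-y''-[x',y'],
\]
where $[\cdot,\cdot]$ is the bracket of a two-step nilpotent Lie algebra. Then $r(x,y,\theta)$ equals $k$ plus the rank of the skew form $\theta\cdot[\cdot,\cdot]$. This rank may jump with $\theta$, and for odd $d$ we have $r<n$ everywhere.
\end{rem}

\section{Schatten classes on compact Lie groups}\label{SEC:groups}

Let $G$ be a compact Lie group with Lie algebra $\mathfrak g$ and unitary dual $\widehat G$, and let $d_\xi$ be the dimension of $[\xi]\in\widehat G$. The operator $Tu=f*u$ has kernel $f(xy^{-1})$, and by the Peter--Weyl theorem
\[
\|T\|_p^p=\sum_{[\xi]\in\widehat G}d_\xi\,\|\widehat f(\xi)\|_p^p .
\]
For $p=1$ this is the norm of $f$ in the Fourier algebra $A(G)$. Let $\Phi:T^*G\to\mathfrak g^*$ be the moment map given by right translation of covectors to the identity.

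\begin{cor}\label{COR:group}
Let $f$ be a classical Lagrangian distribution on $G$, associated to $\Lambda_0\subset T^*G\setminus0$. For $z\in\Lambda_0$ let $\mu_f(z)$ be its microlocal Sobolev index, and let $r_\Phi(z)$ be the rank of $\Phi|_{\Lambda_0}$ at $z$. For $0<p\le2$ we have
\[
\sum_{[\xi]\in\widehat G}d_\xi\|\widehat f(\xi)\|_p^p<\infty
\]
if and only if $\mu_f(z)>r_\Phi(z)(\frac1p-\frac12)$ for all $z\in\Lambda_0$. In particular, $f\in A(G)$ if and only if $\mu_f>r_\Phi/2$ on $\Lambda_0$.
\end{cor}

\begin{proof}
In the variables $(x,xy^{-1})$ the kernel is $1\otimes f$. It is therefore a classical Lagrangian distribution for a manifold $\Lambda\simeq G\times\Lambda_0$, and $\mu(x,z)=\mu_f(z)$. In the right trivialisation of $T^*G$ the left projection of $\Lambda$ is $(x,z)\mapsto(x,\Phi(z))$, which has rank $\dim G+r_\Phi(z)$. It remains to apply Theorem \ref{THM:main}.
\end{proof}

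Theorem \ref{THM:osc} also determines the growth of unimodular functions in $A(G)$.

\begin{cor}
Let $\psi\in C^\infty(G)$ be real, let $(X_j)$ be a basis of right-invariant vector fields, and let $r$ be the maximal rank of the matrix $(X_iX_j\psi)$ on $G$. Then, for every $\epsilon>0$ and all $\lambda\ge1$,
\[
c\lambda^{r/2}\le\|e^{i\lambda\psi}\|_{A(G)}\le C_\epsilon\lambda^{r/2+\epsilon}.
\]
If $\psi$ is real analytic, this holds with $\epsilon=0$.
\end{cor}

\begin{proof}
Put $\va(x,y)=\psi(xy^{-1})$. The derivative of $\va$ along $X_j$ in the variable $x$ is $(X_j\psi)(xy^{-1})$. Hence $H_\va(x,y)$ has the same rank as $(X_iX_j\psi)(xy^{-1})$. Localise to product charts and apply Theorem \ref{THM:osc} with $p=1$.
\end{proof}

\end{document}
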